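# Quadratic divergence of charge diffusion in the sine–Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the topological charge Onsager coefficient $\mathfrak L_q$ of the quantum sine–Gordon model diverges in Generalized Hydrodynamics. For a rational coupling $\xi=n/m$ with large $n$, we show that $\mathfrak L_q\ge c\,v_\infty n^2$ at every temperature. Here $c$ is an absolute constant, and the limiting velocity $v_\infty$ of the charge carriers stays bounded away from zero. The divergence seen numerically near reflectionless points therefore occurs on approach to every coupling, along every sequence of distinct rationals. At high temperature we obtain $\mathfrak L_q$ as a finite sum of elementary terms and bound it on both sides by multiples of $n^2$. The exponent previously fitted as $2.05$ is thus exactly $2$, without logarithmic correction, and we compute the amplitude.

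## I. Introduction

Integrable systems carry currents ballistically, while collisions between their quasi-particles add a diffusive component. Generalized Hydrodynamics (GHD) [1] expresses the corresponding Drude weight and Onsager coefficient through the thermodynamic Bethe Ansatz (TBA) [2]. The Onsager coefficient involves dressed scattering kernels, which at finite temperature are usually known only numerically.

The sine–Gordon model describes many gapped one-dimensional systems. Its GHD at rational coupling was constructed in Refs. [3,4]. The charge Drude weight is a fractal function of the coupling [3,5], and later work has treated full counting statistics [6].

Charge diffusion was studied by Møller, Nagy, Kormos and Takács [7]. They found numerically that $\mathfrak L_q$ saturates at high temperature and grows along the couplings $\xi=1/(N+1/\nu)$, which tend to a reflectionless point. A high-temperature fit for $\nu\le24$ gave $\mathfrak L_q\sim\nu^{2.05}$, with an exponent depending weakly on $N$.

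The closest other results concern the XXZ chain at infinite temperature, where the fillings do not depend on rapidity. Agrawal et al. [8] found power-law growth near irrational anisotropies. Ae [9] computed the dressed kernels and argued for quadratic growth near irrational points, with an extra logarithm near rational ones.

In this work we show that at least quadratic growth occurs at all temperatures and on approach to all couplings. The tool is a representation of the dressed kernels by a random walk, which can be estimated without solving the TBA. We also solve the high-temperature limit.

All statements are made within GHD. We assume the Onsager formula of Ref. [2] and the TBA of Ref. [4], with its positive densities of states. In Sec. V and Appendix C we also use the standard asymptotic analysis of TBA equations, in which the approach to a constant solution is governed by the slowest linear mode [10,11].

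Section II introduces the random walk, and Sec. III relates it to $\mathfrak L_q$. Section IV gives the finite-temperature bound, Sec. V the high-temperature solution, and Sec. VI the crossover time. We conclude in Sec. VII. The estimates are derived in the appendices, and $c,C$ denote positive absolute constants that may change from line to line.

## II. Sine–Gordon hydrodynamics

The Hamiltonian is
$$H=\int dx\left[\tfrac12(\partial_t\phi)^2+\tfrac12(\partial_x\phi)^2-\Lambda\cos\beta\phi\right].$$
We set the kink mass to one and consider neutral thermal states. With coprime integers $n\ne m$, write
$$\xi=\frac{\beta^2}{8\pi-\beta^2}=\frac nm,\qquad P=m+n,\qquad h=\frac\pi m,\qquad \kappa=\frac{2}{1+\xi},\qquad r=\frac1T .$$
If $k$ is the Fourier variable conjugate to the rapidity $\theta$, we abbreviate $\mathrm{ch}_d=\cosh(hkd/2)$ and $\mathrm{sh}_d=\sinh(hkd/2)$.

### A. Quasi-particles and Bethe Ansatz

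The species are enumerated by Euclid's algorithm. Start with two triples $(\ell,\lambda,\delta)$,
$$0_+=(1,1,m),\qquad 0_-=(1,0,-n).$$
At step $j=1,2,\dots$, add the two current triples and call the sum $j$. It replaces the member $b=b(j)$ whose $\delta$ has the same sign, while the other member $a=a(j)$ is retained.

Put $d=|\delta|$, so that $d_b=d_a+d_j$. Every current pair, labelled by the sign of $\delta$, obeys
$$\lambda_+\ell_--\lambda_-\ell_+=1,\qquad \ell_+d_-+\ell_-d_+=P. \tag{1}$$
The last pair consists of a label $J$ and $A=a(J)$, both with $d=1$. Their sum is $*=J+1=(P,n,0)$.

The labels $1,\dots,J$ are the species without dressed charge: the breathers, the soliton $S$ (the first label with $\delta<0$), and the neutral magnons. Two further species have dressed charge $\pm n$ [4]. They are the last two magnons or, when $n=1$, the kink and antikink. Their thermodynamic functions coincide and carry the subscript $F$.

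In terms of the pseudo-energies, let $Y=e^{\epsilon}$, except that $Y=e^{-\epsilon}$ for $S$ and the last magnon. Set $X_j=\log(1+Y_j)$, $X_0=0$ and $X_*=2\log(1+Y_F)$. The TBA, Eq. (2.29) of Ref. [4], then has the Takahashi–Suzuki form [12]
$$\begin{aligned}
2\,\mathrm{ch}_{d_a}\log Y_j&=\sigma_jX_{j-1}+X_{j+1} &&(d_j\ge d_a),\\
2\,\mathrm{ch}_{d_a}\log Y_j&=\sigma_jX_{j-1}+\frac{\mathrm{ch}_{d_a-d_j}X_j+\mathrm{ch}_{d_a}X_{j+1}}{\mathrm{ch}_{d_j}} &&(d_j<d_a),\\
2\,\mathrm{ch}_1\log Y_F&=X_J ,
\end{aligned}\tag{2}$$
where $\sigma_j=\mathrm{sgn}(\delta_j\delta_{j-1})$. These equations hold in Fourier space once the driving terms proportional to $\cosh\theta$ are subtracted.

For each species $\alpha$, let $p_\alpha=1/(1+Y_\alpha)$ and $w_\alpha=p_\alpha(1-p_\alpha)$. The total densities of states and effective velocities are
$$2\pi\rho_\alpha=\mathrm{sgn}(\delta_\alpha)\,\partial_r\log Y_\alpha,\qquad v_\alpha=T\,\frac{\partial_\theta\log Y_\alpha}{\partial_r\log Y_\alpha}, \tag{3}$$
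with $\delta_F=\delta_J$. The constant solutions of Ref. [4] read
$$T=\infty:\ \ p_j=\frac{\ell_a^2}{\ell_j^2},\ \ p_F=\frac{\ell_A}{P};\qquad\quad T=0:\ \ p_j=\frac{\lambda_a^2}{\lambda_j^2},\ \ p_F=\frac{\lambda_A}{n}. \tag{4}$$
Since $\rho_\alpha>0$, each $Y_\alpha(\theta)$ is monotonic in temperature. Hence *$p_\alpha(\theta)$ always lies between its two values in Eq. (4)*.

### B. Random-walk picture

Set $u_{0_+}=0$ and $u_{0_-}(\theta,y)=-r\cosh\theta\cos(hy/2)$. For $j=1,\dots,J+1$, with $a(*)=A$, let $u_j(\theta,y)$ be the bounded harmonic function of $\theta+ihy/2$ on the strip $|y|\le d_a$ with edge values
$$u_j(\theta,\pm d_a)=u_a(\theta,d_j)+\tfrac12X_j(\theta). \tag{5}$$
The function $u_{0_-}$ accounts for all driving terms. In particular, for a breather $j$ the factor $2\cos(hd_j/2)=2\sin(j\pi\xi/2)$ is its mass. We suppress the argument $\theta$ below.

In Fourier space $u_e(y)=\mathrm{ch}_y\,u_e(0)$, and Eq. (5) gives $\sigma_jX_{j-1}=2[\mathrm{ch}_{d_a}u_b(0)-\mathrm{ch}_{d_b}u_a(0)]$. Using $\mathrm{ch}_{x+y}+\mathrm{ch}_{x-y}=2\,\mathrm{ch}_x\mathrm{ch}_y$, Eq. (2) becomes
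$$\log Y_j=u_{j+1}(0)+u_b(0)-2u_a(d_j),\qquad \log Y_F=u_J(0)-u_A(0). \tag{6}$$
Combining Eqs. (5) and (6) yields
$$e^{2u_j(d_a)}=e^{u_{j+1}(0)+u_b(0)}+e^{2u_a(d_j)},\qquad e^{u_*(1)}=e^{u_J(0)}+e^{u_A(0)}. \tag{7}$$
Relations of this type are known as T-systems or Ptolemy relations [13,14]. The property we need is that their linearization has positive coefficients summing to one. It therefore defines a random walk:

- Inside each strip, the walker performs planar Brownian motion.
- From an edge of strip $j$, it jumps to the centre of strip $j+1$ or of strip $b$, each with probability $(1-p_j)/2$. With probability $p_j$ it jumps to height $d_j$ in strip $a$.
- From an edge of strip $*$, it jumps to the centre of $A$ with probability $p_F$, and otherwise to the centre of $J$.

Jumps preserve $\theta$, and the labels $0_\pm$ absorb. Absorption is certain, because each jump lowers the label with probability at least $1/2$.

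Let $u'$ solve Eq. (7) with other boundary data, and put $\Delta=u'-u$. Dividing the two systems gives
$$e^{2\Delta_j}=(1-p_j)e^{\Delta_{j+1}+\Delta_b}+p_je^{2\Delta_a},$$
and similarly at $*$. By convexity of the exponential, $\Delta$ is superharmonic and $e^{2\Delta}$ is subharmonic for the walk of $u$. Writing $\mathbb E$ for the average at absorption,
$$\mathbb E[\Delta]\le\Delta\le\tfrac12\log\mathbb E[e^{2\Delta}]. \tag{8}$$
Apply the first inequality to the pairs $(u,u')=(u,\log\ell)$ and $(\log\lambda,u)$. Since $\partial_ru$ is the average of its boundary value, this gives
$$\log\lambda_j\le u_j\le\log\ell_j,\qquad 0\le-\partial_ru_j\le T\log(\ell_j/\lambda_j). \tag{9}$$

## III. Coefficients of transport

The GHD Onsager coefficient is [2,7]
$$\mathfrak L_q=\frac12\sum_{\alpha,\alpha'}\iint d\theta\,d\theta'\;w_\alpha\rho_\alpha\,w_{\alpha'}\rho_{\alpha'}\,|v_\alpha-v_{\alpha'}|\left(\frac{\Phi^{\rm dr}_{\alpha\alpha'}}{2\pi}\right)^{2}\left(\frac{q^{\rm dr}_\alpha}{\rho_\alpha}-\frac{q^{\rm dr}_{\alpha'}}{\rho_{\alpha'}}\right)^{2},$$
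where $\alpha$ is evaluated at $\theta$ and $\alpha'$ at $\theta'$.

Up to a sign, the symmetric kernel $\Phi^{\rm dr}_{\alpha\alpha'}/2\pi$ is the response of $\log Y_\alpha(\theta)$ to a unit delta source added to $\log(1+Y_{\alpha'})$ at $\theta'$. This follows by comparing the linearized TBA with the dressing equation.

For either charged species the source enters through $X_*$, so both produce the same response $K_\alpha(\theta,\theta')$. The cross terms between their charges then cancel, as in the XXZ chain [8,9]:
$$\mathfrak L_q=2n^2\sum_\alpha\iint d\theta\,d\theta'\,\frac{w_F(\theta')}{\rho_F(\theta')}\,w_\alpha(\theta)\rho_\alpha(\theta)\,|v_\alpha(\theta)-v_F(\theta')|\,K_\alpha(\theta,\theta')^2 . \tag{10}$$
The sum runs over $1,\dots,J$ and contains $F$ twice.

Let $g_e(y)\ge0$ be the expected density of visits to the edge of strip $*$ at $\theta'$, for a walk started at $(\theta,y)$ in strip $e$. The source enters $u_*(1)$ with weight $1/2$, so Eq. (6) gives
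$$K_j=\tfrac12\left[g_{j+1}(0)+g_b(0)-2g_a(d_j)\right],\qquad K_F=\tfrac12\left[g_J(0)-g_A(0)\right]. \tag{11}$$

## IV. Scattering contributions and divergence at finite temperature

Let $\pm v_\infty$ be the limits of $v_F$ as $\theta\to\pm\infty$. Our first result is that there are absolute constants $c$ and $n_0$ such that
$$\boxed{\ \mathfrak L_q\ge c\,v_\infty\,n^2\quad\text{for all }n\ge n_0,\text{ all }m\text{ and all }T>0.\ } \tag{12}$$

Every term of Eq. (10) is non-negative, so it suffices to bound one of them. We use the identity
$$\int d\theta\,[v_F(\theta+x)-v_F(\theta)]=2xv_\infty . \tag{13}$$
The choice of term depends on the last partial quotient $\nu\ge2$ of $\xi$. Appendix A shows that $w_F\ge1/(3\nu)$, and that for $n\ge n_0$
$$\nu\ge3:\qquad K_F\ge c/h\qquad\text{for }|\theta-\theta'|\le c\nu h, \tag{14}$$
$$\nu=2:\qquad K_J\ge c/h\ \text{ and }\ w_J\rho_J(\theta)\ge c\rho_F(\theta')\qquad\text{for }|\theta-\theta'|\le ch. \tag{15}$$

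For $\nu\ge3$, keep the collisions between charged species. Symmetrizing in $\theta,\theta'$ replaces $\rho_F(\theta)/\rho_F(\theta')$ by its average with its inverse, which is at least one. Equations (13) and (14) then give
$$\mathfrak L_q\ge\frac{c\,n^2}{\nu^2h^2}\int_{|x|\le c\nu h}2|x|v_\infty\,dx\ge c\,v_\infty n^2 .$$

For $\nu=2$, keep the collisions with species $J$. Put $\mathcal I(x)=\int d\theta\,|v_J(\theta)-v_F(\theta+x)|$. The triangle inequality and Eq. (13) give $\mathcal I(x)+\mathcal I(-x)\ge4|x|v_\infty$. By Eq. (15),
$$\mathfrak L_q\ge\frac{c\,n^2}{h^2}\int_{|x|\le ch}\mathcal I(x)\,dx\ge c\,v_\infty n^2 .$$
This establishes Eq. (12). No monotonicity of the velocities was needed.

Appendix C shows that $v_\infty$ has a positive lower bound, independent of $n\ge3$, when $\xi$ and $T$ range over compact subsets of $(0,\infty)$. Any sequence of distinct rationals converging to some $\xi_0\in(0,\infty)$ has $n\to\infty$. Thus **at every temperature, $\mathfrak L_q$ diverges at least as $n^2$ along every such sequence**. The limit $\xi_0$ may be reflectionless, any other rational, or irrational.

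## V. High-temperature limit

For $r\ll1$, the fillings take their $T=\infty$ values in the window $|\theta|\ll\log(1/r)$. The two edges of this window depend on $re^{\pm\theta}$. The slowest linear modes are $e^{\pm\kappa\theta}$ (Appendix B), so the usual ultraviolet expansion [10,11] reads
$$\log Y_\alpha\simeq\log Y_\alpha\big|_{T=\infty}+\psi_\alpha\,r^\kappa\cosh\kappa\theta ,$$
with nonzero $\psi_\alpha$ fixed by that mode up to a common factor. Equation (3) gives
$$\rho_\alpha\propto|\psi_\alpha|\cosh\kappa\theta,\qquad v_\alpha=\tanh\kappa\theta$$
for all species, and $K_\alpha$ depends only on $\theta-\theta'$.

The integrand of Eq. (10) is now proportional to
$$\frac{|\sinh\kappa(\theta-\theta')|\,K_\alpha(\theta-\theta')^2}{\cosh^2\kappa\theta'} .$$
It decays exponentially in both variables, since $K_\alpha(x)=O(e^{-\kappa|x|})$. Beyond the window all velocities tend to $\pm1$, and these regions drop out, as observed in Ref. [7].

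Define $\|f\|^2=\kappa^{-1}\int dx\,|\sinh\kappa x|f(x)^2$. Integrating over $\theta'$ gives the limiting value
$$\boxed{\ \mathfrak L_\infty(\xi)=4n^2w_F\Big[2w_F\|K_F\|^2+\sum_{j=1}^J\omega_j\|K_j\|^2\Big],\qquad w_F=\frac{\ell_A\ell_J}{P^2}.\ } \tag{16}$$
By Appendix B, the weights $\omega_j=w_j|\psi_j/\psi_F|$ are
$$\omega_j=\frac{2\ell_A\ell_J}{P\sin(\pi/P)}\,\frac{\ell_a^2}{\ell_j^2}\left|\frac{\cos\frac{\pi d_a}{P}\sin\frac{\pi d_j}{P}}{\ell_j}+\frac{\cos\frac{\pi d_j}{P}\sin\frac{\pi d_a}{P}}{\ell_a}\right| . \tag{17}$$
The kernels follow from Eq. (11) and the Fourier transforms
$$\hat g_e(y)=\frac{P}{\ell_A\ell_J}\,\frac{\mathrm{sh}_1}{\mathrm{sh}_P}\,\mathrm{ch}_y\,t_e . \tag{18}$$
Here the $t_e$ are polynomials in $\mathrm{ch}_1$, defined by $t_{0_\pm}=0$, $t_1=1$ and
$$2\ell_j^2\,\mathrm{ch}_{d_a}t_j=(\ell_j^2-\ell_a^2)(t_{j+1}+t_b)+2\ell_a^2\,\mathrm{ch}_{d_j}t_a . \tag{19}$$
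The same linear problem arises in the infinite-temperature XXZ chain, where Ae [9] obtained the kernels by a different method.

Each $\hat K_\alpha$ is a rational linear combination of the functions $\mathrm{sh}_i/\mathrm{sh}_P$ with $0<i<P$. Their inverse transforms are
$$f_i(x)=\frac{\kappa}{2\pi}\,\frac{\sin\gamma_i}{\cosh\kappa x+\cos\gamma_i},\qquad\gamma_i=\frac{\pi i}{P}.$$
Using $\cosh\kappa x$ as integration variable gives
$$\langle f_i,f_l\rangle=\frac{\sin\gamma_i\sin\gamma_l}{2\pi^2(\cos\gamma_i-\cos\gamma_l)}\log\frac{1+\cos\gamma_i}{1+\cos\gamma_l},\qquad \|f_i\|^2=\frac{1-\cos\gamma_i}{2\pi^2}.$$
Equation (16) is therefore a finite sum of elementary terms.

For $\xi=1/2$ we have $K_F=\frac34f_1$, $K_1=f_2$ and $\omega_1=\frac14$. For $\xi=1/3$ we have $K_F=K_1=\frac89f_2$, $K_2=f_1+f_3$, $\omega_1=\frac3{16}$ and $\omega_2=\frac{\sqrt2}9$. Hence
$$\mathfrak L_\infty(\tfrac12)=\frac{2}{9\pi^2},\qquad \mathfrak L_\infty(\tfrac13)=\frac{2+\sqrt2+\log(1+\sqrt2)}{12\pi^2}.$$

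Exchanging $m$ and $n$ leaves all $\ell_j$ and $d_j$ unchanged, which is the TBA duality of Ref. [11]. It relates the attractive and repulsive regimes:
$$\mathfrak L_\infty(1/\xi)=\xi^{-2}\,\mathfrak L_\infty(\xi). \tag{20}$$

Moreover, for every rational $\xi\neq1$,
$$\boxed{\ c\,n^2\le\mathfrak L_\infty(\xi)\le\tfrac52\,n^2 .\ } \tag{21}$$
The upper bound is derived in Appendix B. For $n\ge n_0$, the argument of Sec. IV applies unchanged with $v_F=\tanh\kappa\theta$ and gives the lower bound. Equation (20) extends it to $m\ge n_0$. The finitely many remaining values are positive by Eq. (16).

Finally, approach a rational $n_0'/m_0'$, in lowest terms, through couplings with $|nm_0'-mn_0'|=1$. Put $Q=m_0'+n_0'$. Appendix B gives $\mathfrak L_\infty/n^2\to\Gamma_Q$, where
$$\Gamma_Q=2I_Q(1)+8\int_0^1\frac{dz}{z^2}\left[\cos\frac{\pi(1-z)}{Q}+\frac{Q}{\pi z}\sin\frac{\pi(1-z)}{Q}\right]I_Q(z), \tag{22}$$
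$$I_Q(z)=Q\int dx\,\Big|\sinh\frac xQ\Big|\,k_z(x)^2,\qquad k_z(x)=\frac1{2\pi z}\int_0^z\frac{\zeta\sin\pi\zeta\;d\zeta}{\cosh x+\cos\pi\zeta}.$$

The sequence of Ref. [7] has $n=\nu$ and $Q=N+1$, so
$$\mathfrak L_\infty\simeq\Gamma_{N+1}\,\nu^2 .$$
The number of breathers thus changes the amplitude but not the exponent. The first term of Eq. (22) comes from collisions between the charged magnons. Each neutral magnon is individually subleading, but together they supply the second term, which is of the same order.

## VI. Crossover time scale

Diffusion dominates charge spreading up to the time $t^\star=\mathfrak L_q/D_q$, where $D_q$ is the Drude weight [7]. The current is $-\beta\,\partial_t\phi/2\pi$, so the optical sum rule gives $D_q\le T\beta^2/4\pi^2=2nT/\pi P$. With Eq. (12), for $n\ge n_0$,
$$t^\star\ge c\,v_\infty\,\frac{n(m+n)}{T}.$$
The crossover time therefore also diverges on approach to every coupling. At high temperature the sum rule is saturated [3], so $Tt^\star\to\pi P\mathfrak L_\infty/2n$. By Eq. (21), this limit is of exact order $n(m+n)$.

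## VII. Conclusions

The divergence of charge diffusion in sine–Gordon hydrodynamics is controlled by the dressed charge $n$, the numerator of the coupling. At any temperature, $\mathfrak L_q$ is unbounded on every interval of couplings. At high temperature it is explicitly computable and grows exactly as $n^2$.

We have not obtained a matching upper bound at finite temperature. The results also concern only zero frequency and rational couplings, and leave open the frequency dependence at irrational $\xi$.

## Appendix A: Estimates at finite temperature

Take $n\ge100$. The last $\nu-1$ steps of the algorithm all retain $A$. For $1\le i<\nu$, the label $j=J+1-i$ has $d_j=i$, and both $\ell_j/\ell_A$ and $\lambda_j/\lambda_A$ lie in $[\nu-i,\nu-i+1]$. Equation (4) therefore gives
$$\frac1{(\nu-i+1)^2}\le p_{J+1-i}\le\frac1{(\nu-i)^2},\qquad \frac1{\nu+1}\le p_F\le\frac1\nu . \tag{A1}$$
In particular $w_F\ge1/(3\nu)$. In these strips and in strip $*$, the rapidity displacement from centre to edge has density
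$$s(x)=\frac1{h\cosh(\pi x/h)},\qquad \hat s=\frac1{\mathrm{ch}_1}.$$

### 1. The negative term in the kernels

Let $V_e=\lambda_e^2+5\lambda_e+2$, except that $V_{0_-}=0$. For a jump from a breather, the mean change of $V$ is $-8p_j$. For the soliton it is zero. For a neutral magnon, $\lambda_{j+1}=\lambda_j+\lambda_a$ and $\lambda_b=\lambda_j-\lambda_a\ge1$, so the mean change is
$$\lambda_a^2-p_j(\lambda_j^2+5\lambda_b).$$
This is negative at the $T=0$ value of $p_j$. It is non-positive at the $T=\infty$ value, because Eq. (1) and $\lambda_a\le\ell_a$ give
$$(\lambda_a\ell_j/\ell_a)^2\le(\lambda_j+1/\ell_a)^2\le\lambda_j^2+2\lambda_b+3\le\lambda_j^2+5\lambda_b .$$
Being linear in $p_j$, it is non-positive at every temperature.

At $*$ we have $|p_F-\lambda_A/n|\le1/(nP)$. The mean decrease of $V$ there is at least $3\lambda_A\lambda_J-1+5\lambda_A\ge3\lambda_A\lambda_J$. Since $V\ge0$, a walk started in $A$ visits the edge of $*$ on average at most $V_A/(3\lambda_A\lambda_J)\le(\lambda_A+7)/(3\lambda_J)$ times.

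Each visit follows a displacement with density $s\le1/h$. Using $\lambda_J\ge n/2$,
$$g_A(y)\le\frac1h\left[\frac1{3(\nu-1)}+\frac5n\right]. \tag{A2}$$

### 2. The case $\nu\ge3$

The direct path $J\to*$ gives $g_J(0)\ge\frac38\,s*s(\theta-\theta')$. At $\theta=\theta'$ this equals $3/(4\pi h)>0.238/h$, whereas Eq. (A2) gives $g_A<0.217/h$. Equation (14) follows for any bounded range of $\nu$.

For large $\nu$, keep only paths with $i\le\nu/2$ that avoid $A$, counting $*$ as $i=0$. Replace the jump probabilities by their lower bounds from Eq. (A1). The index $i$ then performs a simple random walk reflected at zero. It is killed with probability at most $4/\nu^2$ per step and $1/\nu$ per visit to zero. If $\pi_t$ is its probability of being at zero after $t$ jumps, then
$$g_J(0)\ge\sum_t\pi_t\,s^{*(t+1)}(\theta-\theta').$$

Without killing, $\pi_t\ge c/\sqrt t$ for odd $t$. Given that it ends at zero, the walk makes $O(\sqrt t)$ visits to zero on average and exceeds $\nu/2$ with probability $O(t/\nu^2)$. Hence $\pi_t\ge c/\sqrt t$ persists with killing for odd $t\le\varepsilon\nu^2$, where $\varepsilon$ is a small absolute constant.

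The local central limit theorem gives $s^{*(t+1)}(x)\ge c/(h\sqrt t)$ for $|x|\le h\sqrt t$. Summing over $\varepsilon\nu^2/2\le t\le\varepsilon\nu^2$ yields $g_J(0)\ge c/h$ for $|\theta-\theta'|\le c\nu h$. Since $n\ge\nu$, the bound (A2) is $O(1/\nu h)$. This proves Eq. (14).

### 3. The case $\nu=2$

Since $g_*(0)\ge s$, Eq. (A2) gives $2K_J\ge s(\theta-\theta')-0.77/h$. This is the first part of Eq. (15).

Here $A=J-1$, and $b=b(J)=a(A)$ has $d_b=2$. Put $\tilde\rho_\alpha=(1-p_\alpha)\rho_\alpha$ and $s_2(x)=s(x/2)/2$. Differentiating Eq. (2) in $r$ gives
$$\rho_F=\tfrac12s*\tilde\rho_J,\qquad \rho_J=\tfrac12s*(\tilde\rho_A+2\tilde\rho_F),\qquad Z\equiv\rho_A+\rho_F=\tfrac12s_2*(\tilde\rho_{A-1}+\tilde\rho_A).$$
Positivity implies $|\partial_\theta\log\rho_F|\le\pi/h$ and $|\partial_\theta\log Z|\le\pi/2h$. As $p_J\ge1/4$, it remains to show $\tilde\rho_J\ge c\rho_F$ at equal rapidities.

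If $\lambda_b\ge\lambda_A/2$, Eqs. (1) and (4) give $1-p_J\ge1/2$. Then $\tilde\rho_J\ge\frac14s*\rho_F\ge c\rho_F$.

If $\lambda_b<\lambda_A/2$, they give $p_A\le1/2$, so $\frac14s*Z\le\rho_J\le s*Z$. The function $Z$ varies at no more than half the decay rate of $s$, so $cZ\le s*Z\le CZ$. Therefore $s*\rho_J\le C\rho_J$.

The extreme values of $1-p_J$ are $\lambda_bn/\lambda_J^2$ and $\ell_bP/\ell_J^2$. By Eq. (1) they differ by less than a factor of two. Hence $\rho_F=\frac12s*\tilde\rho_J\le C\tilde\rho_J$, which completes Eq. (15).

## Appendix B: Constant fillings

### 1. Kernels and slowest mode

At $T=\infty$, the linearization of the first equation in (7) is Eq. (19). The second one, with a unit source, gives $\hat g_e(0)=Pt_e/\mathcal D$, where
$$\mathcal D=P\,\mathrm{ch}_1t_*-\ell_At_A-\ell_Jt_J .$$
Induction in Eq. (19) gives $\deg t_{j+1}\le P-d_j-d_{a(j)}$. Thus $\mathcal D$ has degree at most $P-1$ in $\mathrm{ch}_1$.

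Direct substitution shows that the two independent vectors
$$\mathrm{ch}_{d_e}\qquad\text{and}\qquad \mathrm{sh}_{\delta_e}/\ell_e \tag{B1}$$
satisfy both Eq. (19) and the homogeneous equation at $*$. Their determinant on $0_\pm$ is $-\mathrm{sh}_P$. When $\mathrm{ch}_1=\cos\gamma_i$ with $0<i<P$, a nonzero combination therefore vanishes on $0_\pm$, and $\mathcal D=0$. These $P-1$ zeros give $\mathcal D\propto\mathrm{sh}_P/\mathrm{sh}_1$.

At $k=0$ the solution is $t_e=(\ell_e^2-1)/3$, so $\mathcal D=P\ell_A\ell_J$. This proves Eq. (18).

The nearest zeros of $\mathcal D$ are simple and lie at $k=\pm i\kappa$. The first vector in Eq. (B1) changes no $Y_\alpha$. Inserting the second into Eqs. (5) and (6) at $k=i\kappa$ gives Eq. (17).

### 2. Upper bound

For constant fillings, the motion in $\theta$ is independent of the labels and heights. Each $g_e$ is then a mixture of centred Gaussians, and so decreases with $|x|$. With $\mu=\int g_e\cosh(\kappa x/2)\,dx$, this implies
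$$\frac4\kappa\,g_e(x)\sinh\frac{\kappa|x|}2\le\mu,\qquad\text{hence}\qquad\|g_e\|^2\le\frac{\mu^2}2 .$$

A walk from strip $1$ to the edge of $*$ must cross the centre of every strip $e$. Thus $1/t_e$ is the Fourier transform of an even, non-negative first-passage density, and $t_e(i\kappa/2)\le t_e(0)$. At $k=i\kappa/2$ we also have $P\,\mathrm{sh}_1/\mathrm{sh}_P\le\pi/2$ and $\mathrm{ch}_y\le1$. Equation (18) gives $\mu\le\pi\ell_e^2/(6\ell_A\ell_J)$.

Each kernel in Eq. (11) is a difference of non-negative functions, so
$$\|K_j\|^2\le\frac{\pi^2}{72}\,\frac{(\ell_j^2+\ell_a^2)^2+\ell_a^4}{\ell_A^2\ell_J^2},\qquad \|K_F\|^2\le\frac{\pi^2}{288}\,\frac{\ell_A^4+\ell_J^4}{\ell_A^2\ell_J^2}.$$

By Eq. (1), the absolute value in Eq. (17) is at most $\pi/(\ell_a\ell_j)$. Moreover $P\sin(\pi/P)\ge3\sqrt3/2$, and $\ell_a\le\ell_j$ gives
$$\frac{\ell_a}{\ell_j^3}\left[(\ell_j^2+\ell_a^2)^2+\ell_a^4\right]\le\tfrac53\left(\ell_{j+1}^2-\ell_j^2\right).$$
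Species $j$ therefore contributes to $\mathfrak L_\infty/n^2$ at most
$$\frac{10\pi^3}{81\sqrt3}\,\frac{\ell_{j+1}^2-\ell_j^2}{P^2}. \tag{B2}$$
The sum telescopes to less than $2.22$. The charged species add at most $\pi^2/36<0.28$, which proves the upper bound in Eq. (21).

### 3. Approach to a rational coupling

Now $\ell_A=Q$ is fixed and $R=P/Q\to\infty$. For the labels retaining $A$, put $x=\ell_j/Q$, $z=x/R$, $\eta=hk/2$ and $q=R\eta=\pi k/\kappa Q$. By Eq. (2), the function $W(x)=(1-x^{-2})\hat K_j$ obeys
$$W(x+1)+W(x-1)=\frac{2x^2\cosh\eta}{x^2-1}\,W(x),\qquad W(R)-\frac{1-1/R}{\cosh\eta}\,W(R-1)=1 .$$
The recursion is solved by $e^{\pm x\eta}(1\mp\coth\eta/x)$.

For $x=O(1)$, one combination behaves as $x^2-1$ and another as $1/x$. In that range $W=O(1/R)$ by Eq. (18), so the second combination is negligible at $x\sim R$. The condition at $x=R$ becomes $(\partial_z+1)W=R$ at $z=1$. Therefore
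$$\frac{\hat K_j}{R}\to\frac{\cosh qz-\sinh(qz)/qz}{q\sinh q}=\frac1z\int_0^z\zeta\,\frac{\sinh q\zeta}{\sinh q}\,d\zeta ,$$
and $\hat K_F/R$ tends to half the value at $z=1$. In real space, $K_j(\theta)/R\to\kappa Q\,k_z(\kappa Q\theta)$.

The norms converge as well. The term $g_A/R$ has vanishing norm. The other functions $g_e/R$ are monotonic in $|\theta|$, so their weak convergence is convergence almost everywhere. The estimates of the preceding subsection, repeated at $k=3i\kappa/4$, give uniform integrability. Hence $\|K_j\|^2/R^2\to I_Q(z)$.

Finally, $Rw_F\to1$, and $R^2\omega_j$ tends to $2/z^2$ times the bracket in Eq. (22). The bound (B2) makes the earlier labels negligible and justifies $\sum_j\to R\int dz$. Equation (16) then yields Eq. (22).

## Appendix C: The limiting velocity

Let $n\ge3$, $N=\lfloor1/\xi\rfloor$ and $a=a(S)$. Equations (6) and (9) give
$$\frac{2}{(N+1)^2}\le Y_S\,e^{r\cosh\theta}\le2N+3,\qquad 0\le-\partial_r\log Y_S\le\cosh\theta+T\log(2N+3).$$
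Since $Y_S$ decays doubly exponentially,
$$|\partial_rX_S(\theta)|\le M\,[X_S(\theta-1)+X_S(\theta+1)], \tag{C1}$$
where $M$ depends only on $N$ and $T$ and is locally bounded. Equation (4) also gives $X_S\le\log4$.

The magnon equations involve the massive species only through $X_S$, so we may restart the construction (5) from the pair $(a,S)$. Here $d_a+d_S=n$. Let $d'<n/2$ be the smaller of the two, and set the corresponding $u$ to zero. Give the other function the edge value $\varphi=\pm X_S/2$ at height $d'$, with the plus sign if it is $u_S$.

Equations (6)–(8) then hold for the magnons. The walk is absorbed either on the label with $u=0$ or on the edge carrying $\varphi$. For $\varphi=0$ the solution is $u=\log\lambda$.

Start the walk at the centre of strip $S+1$, and put $U(\theta)=|u_{S+1}(\theta,0)-\log2|$. Compare with the solution for data $\varphi'$ of the same sign, with $|\varphi'|\le\log2$.

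- For $\varphi'=0$, Eq. (8) gives $\mathbb E|\varphi|\le CU$. One uses its second inequality if $\varphi>0$ and its first if $\varphi<0$.
- For general $\varphi'$, the other inequality then gives $\mathbb E|\varphi'|\le C(U+U')$.

Choose $\varphi'(\theta)=\varphi(\theta\pm1)$, for which $U'(\theta)=U(\theta\pm1)$. With Eq. (C1),
$$-\partial_rU=\mathbb E|\partial_r\varphi|\le CM\,[U(\theta-1)+U(\theta)+U(\theta+1)]. \tag{C2}$$

At large $\theta$ the magnon equations linearize around $\log\lambda$. This is the system of Appendix B with $(m,n,P,\ell)$ replaced by $(d_a,d_S,n,\lambda)$ at fixed $h$. Its slowest mode is $e^{-2\theta/\xi}$, and this mode changes $\log Y_F$. The data enter through $1/\mathrm{ch}_{d'}$, whose poles lie further out because $d'<n/2$. Thus
$$U\simeq G(r)\,e^{-2\theta/\xi},$$
and $\log Y_F-\log(\lambda_J/\lambda_A)$ is asymptotically a nonzero, $r$-independent multiple of $U$.

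To see that $G>0$, apply Eq. (8) with the walk of the solution $\log\lambda$. It bounds $U$ below by a multiple of $|\varphi|$ convolved with a positive kernel. By Eq. (B1), that kernel has the transform
$$\frac{(\mathrm{sh}_{d'}/\mathrm{ch}_{d'})\,\mathrm{ch}_{n-2d'}+\frac12\,\mathrm{sh}_{n-2d'}}{\mathrm{sh}_n}.$$
At the pole $k=2i/\xi$ the numerator equals $i\tan(\pi d'/n)\sin^2(\pi d'/n)$, which is nonzero.

Equations (3) and (C2) now give
$$v_\infty=\frac{2T}{\xi}\,\frac{G}{-\partial_rG}\ge\frac{c\,T}{\xi\,M\cosh^2(1/\xi)} .$$
The right-hand side does not involve $n$, which is the uniform bound used in Sec. IV.
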